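# De Bruijn LMIs characterize stabilizability of switched linear systems: sharp rates and the price of linear feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves Lima, Della Rossa and Girard proved that a switched linear system is stabilizable under arbitrary switching if and only if their feedback-tree LMIs are feasible at some order. They left open the conjecture that the smaller De Bruijn LMIs have the same property. We prove this conjecture with a sharp constant: in dimension $n$, the De Bruijn LMIs of order $T$ give the optimal nonlinear stabilization rate within a factor $n^{1/(2T+2)}$. We also bound how much any other complete graph can improve on this, and determine to leading order the memory that linear controllers need. Finally, we show that the worst-case gap between static linear and nonlinear feedback is exactly a projection constant.

## 1. Setting and previous results

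Consider
$$x_{k+1}=A_{\sigma_k}x_k+B_{\sigma_k}u_k,\qquad x_k\in\mathbb R^n,\quad u_k\in\mathbb R^m,$$
where the modes $\sigma_k$ are arbitrary letters of an alphabet $\Sigma$ of size $M$. A controller *achieves the rate* $\gamma>0$ if, for some $C$, we have $|x_k|\le C\gamma^k|x_0|$ for all $x_0,\sigma,k$.

Let $\gamma_*$ be the infimum of the rates achieved by causal controllers $u_k=\Psi_k(x_0,\sigma_0,\dots,\sigma_{k-1})$. Static nonlinear feedback gives the same infimum (Lemma 1), so feedback stabilizability means $\gamma_*<1$.

This is the *mode-independent* problem. In the *mode-dependent* problem, the controller also sees $\sigma_k$. That problem reduces to the first, with the same $n$ and $M$: use the input $\tilde u=(u^i)_{i\in\Sigma}$ and put $\tilde B_i\tilde u=B_iu^i$. This substitution also turns the LMIs below into the mode-dependent LMIs of [1, 2].

### Graph LMIs

A finite directed graph with edges labelled by $\Sigma$ is *complete* if every node has an outgoing edge with each label. Write $(a,b,i)$ for an edge from $a$ to $b$ with label $i$. Define the linear map
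$$\mathcal L_i(Q,Y;R)=\begin{pmatrix}Q&(A_iQ+B_iY)^\top\\ A_iQ+B_iY&R\end{pmatrix}.$$
For a complete graph $G$, let $\gamma(G)$ be the infimum of the $\beta>0$ for which there are $Q_a\succ0$ and $Y_a$ with
$$\mathcal L_i(Q_a,Y_a;\beta^2Q_b)\succeq0\quad\text{for every edge }(a,b,i).\tag{1}$$
Put $P_a=Q_a^{-1}$, $K_a=Y_aP_a$ and $\bar A_{a,i}=A_i+B_iK_a$. By Schur complements, (1) is equivalent to each of
$$\bar A_{a,i}Q_a\bar A_{a,i}^\top\preceq\beta^2Q_b,\qquad \bar A_{a,i}^\top P_b\bar A_{a,i}\preceq\beta^2P_a.\tag{2}$$
Following the switching signal through $G$ and applying $u=K_ax$ at node $a$ therefore achieves the rate $\beta$. Hence $\gamma_*\le\gamma(G)$. The strict LMIs of [1, 2] are feasible exactly when $\gamma(G)<1$.

Two families of graphs are relevant.

* The **feedback tree** $F_T$ has the words of length at most $T$ as nodes. The edge labelled $i$ leads from $w$ to $wi$ if $|w|<T$, and to the empty word $\varnothing$ if $|w|=T$. Its linear controller needs a clock.
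* The **De Bruijn graph** $D_T$ has node set $\Sigma^T$. The edge labelled $i$ leads from $s$ to the last $T$ letters of $si$. Its linear controller $u_k=K(\sigma_{k-T},\dots,\sigma_{k-1})x_k$ is time-invariant. Modes at negative times are set to a fixed letter.

### What was known

The main theorem of [1] states that $\gamma_*<1$ if and only if $\gamma(F_T)<1$ for some $T$. The order in its proof depends on the overshoot constant of an unknown controller.

Necessity of the De Bruijn LMIs was conjectured by Della Rossa, Alves Lima, M. Jungers and R. Jungers [2]. It is left open in [1], which suggests that these LMIs may be only sufficient. By Lee and Khargonekar [3], they characterize stabilizability by time-invariant linear controllers with finite memory.

Later work shows that nonlinear controllers need no memory [4] and characterizes the case $\gamma_*=0$ [5]. Graph methods have been extended to quadratic costs, with convergence in the autonomous case [6]. Hu, Shen and Lee [7] bound $\gamma_*$ using norms. Static linear feedback is known to be insufficient in general [8].

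For systems *without inputs*, $\gamma_*$ is the joint spectral radius. In that case the factor $n^{1/(2T+2)}$ below is due to Ahmadi, Jungers, Parrilo and Roozbehani [9], extending the case $T=0$ of Ando and Shih [10]. The factor $\sqrt M$ is due to Blondel and Nesterov [11].

## 2. New results

All results except Theorem C(a) hold for both the mode-independent and the mode-dependent problem.

**Theorem A.** For every system and every $T\ge0$,
$$\gamma_*\le\gamma(D_T)\le\gamma(F_T)\le\min\{n^{1/(2T+2)},\sqrt M\}\,\gamma_*.\tag{3}$$
For every $n$ and $T$, some system has $\gamma_*=1$ and $\gamma(D_T)=n^{1/(2T+2)}$. When $n=2^{T+1}$, two modes suffice for this equality.

In particular, the conjecture is true. If $\gamma_*\le\gamma$ with $0<\gamma<1$, then the De Bruijn LMIs are feasible at order
$$T=\left\lfloor\frac{\log n}{2\log(1/\gamma)}\right\rfloor.\tag{4}$$
They are never more conservative than the feedback-tree LMIs of the same order, which explains the numerical comparison in [1]. Each order also gives the lower bound $\gamma_*\ge n^{-1/(2T+2)}\gamma(D_T)$. Thus, whenever $\gamma_*>1$, some order certifies that no causal controller stabilizes the system.

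Next we ask whether other graphs can do better. Let $R_n(G)$ be the supremum of $\gamma(G)/\gamma_*$ over systems on the alphabet of $G$ with at most $n$ states and $\gamma_*>0$.

**Theorem B.**

(a) Fix $n$ and $T$. If $G_M$ are complete graphs on $M$ letters with $o(M^{T+1})$ nodes, then
$$\liminf_{M\to\infty}R_n(G_M)\ge n^{1/(2T+2)}.$$
So they cannot asymptotically beat $D_T$, which has $M^T$ nodes.

(b) Fix $M\ge2$ and $1<\alpha<\sqrt M$, and put $\kappa=\log M/(2\log\alpha)$. Let $N(n)$ be the least number of nodes of a complete graph with $R_n(G)\le\alpha$. There is $c=c(M,\alpha)>0$ such that
$$c\,(n/\log n)^{\kappa-1}\le N(n)\le n^\kappa\qquad(n\ge2).$$
De Bruijn graphs give the upper bound.

(c) For each system with $\gamma_*>0$ and each $0<\varepsilon\le1$, some complete graph depending on the system has $\gamma(G)\le e^\varepsilon\gamma_*$ and at most $(2n/\varepsilon)^{n(n+1)}$ nodes, regardless of $M$ and $m$.

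The last theorem concerns controllers themselves, however they are found. A *linear controller with memory $T$* has the form
$$u_k=K(k,\sigma_{k-T},\dots,\sigma_{k-1})x_k.$$
In the mode-dependent problem, $K$ also depends on $\sigma_k$. Let $\rho_T$ be the infimum of the rates these controllers achieve, and let $\bar\rho_T$ be the infimum when $K$ does not depend explicitly on $k$. Then
$$\gamma_*\le\rho_T\le\bar\rho_T\le\gamma(D_T).$$

Let $\lambda(n,d)$ be the *maximal relative projection constant*. It is the least number such that every $n$-dimensional subspace of every $d$-dimensional real normed space is the range of a projection of at most that norm.

**Theorem C.**

(a) In the mode-independent problem with $n$ states and $m$ inputs,
$$\bar\rho_0\le\lambda(n,n+m)\,\gamma_*,$$
and this constant is optimal. More strongly, for every $0<\lambda<\lambda(n,n+m)$, one such system has $\gamma_*=1$ and $\rho_T\ge\lambda^{1/(T+1)}$ for all $T\ge0$.

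(b) Let $n\ge3$ and $0<\gamma<1$. Let $T(n,\gamma)$ be the least $T$ such that every system with $n$ states and $\gamma_*\le\gamma$ is exponentially stabilized by a linear controller with memory $T$. Here $m$ and $M$ are unrestricted. Whether or not time dependence is allowed,
$$\frac{\log(n/12)}{2\log(1/\gamma)}-2<T(n,\gamma)\le\frac{\log n}{2\log(1/\gamma)}.$$

It is known that $\lambda(n,n+1)=2n/(n+1)$ [13] and that $\lambda(2,d)=4/3$ for $d\ge3$ [14]. So, in the mode-independent problem, a constant gain stabilizes every single-input system with $\gamma_*<(n+1)/(2n)$ and every planar system with $\gamma_*<3/4$. Neither threshold can be increased. On the other hand, rescaling the examples in (a) shows that no fixed memory suffices for all stabilizable planar single-input systems.

## 3. Proof of Theorem A

### 3.1 A contractive norm

The following lemma is known in substance [4, 7]. We include the proof.

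**Lemma 1.** If $\gamma>\gamma_*$, there are a norm $V$, a map $\Phi:\mathbb R^n\to\mathbb R^m$ and a constant $C$ such that, for all $x$ and $i$,
$$V(A_ix+B_i\Phi(x))\le\gamma V(x),\qquad|\Phi(x)|\le C|x|.$$

*Proof.* Choose $\gamma_*<\gamma_0<\gamma$. A family of inputs $\mathbf u=(u_w)$, indexed by all finite words, generates states $x_\varnothing=x$ and $x_{wi}=A_ix_w+B_iu_w$. Define
$$V(x)=\inf_{\mathbf u}\sup_w\gamma_0^{-|w|}|x_w|.$$
Then $|x|\le V(x)\le C_0|x|$ for some $C_0$. Since $x_w$ is linear in $(x,\mathbf u)$, $V$ is a norm.

Put $\Phi(0)=0$. For $x\ne0$, choose $\mathbf u$ whose supremum is at most $(\gamma/\gamma_0)V(x)$, and put $\Phi(x)=u_\varnothing$. The shifted family $(u_{iw})_w$ shows that $V(A_ix+B_i\Phi(x))\le\gamma V(x)$.

We may replace $\Phi(x)$ by its orthogonal projection onto $(\bigcap_i\ker B_i)^\perp$. On this subspace $\max_i|B_iu|$ is a norm. The inequality $|B_i\Phi(x)|\le|A_ix|+\gamma V(x)$ then gives the bound on $\Phi$. ∎

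### 3.2 From feedback trees to De Bruijn graphs

Sums over subwords appear in the autonomous argument of [9]. Here we sum in the variables $(Q,Y)$, which allows different gains to be merged into one.

**Lemma 2.** Suppose $Q_w\succeq0$ and $Y_w$ satisfy (1) on $F_T$, with $Q_\varnothing\succ0$. For $s\in\Sigma^T$, let $s^{(j)}$ be its suffix of length $j$. Then
$$\widehat Q_s=\sum_{j=0}^TQ_{s^{(j)}},\qquad\widehat Y_s=\sum_{j=0}^TY_{s^{(j)}}$$
satisfy (1) on $D_T$ with the same $\beta$, and $\widehat Q_s\succeq Q_\varnothing\succ0$.

*Proof.* Let $(s,t,i)$ be an edge of $D_T$. For $j<T$ we have $s^{(j)}i=t^{(j+1)}$, so $(s^{(j)},t^{(j+1)},i)$ is an edge of $F_T$. So is $(s^{(T)},t^{(0)},i)$. Adding the inequalities for these $T+1$ edges gives $\mathcal L_i(\widehat Q_s,\widehat Y_s;\beta^2\widehat Q_t)\succeq0$. The term $j=0$ gives the last assertion. ∎

This proves $\gamma(D_T)\le\gamma(F_T)$.

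### 3.3 The upper bounds

As in [1], we use second moments of nonlinear trajectories. We start the trajectories at John contact points, which removes the overshoot constant.

Fix $\gamma>\gamma_*$ and take $V,\Phi$ from Lemma 1. Linear changes of state coordinates preserve $\gamma_*$ and $\gamma(G)$. We may therefore assume that the minimum-volume ellipsoid containing $\{V\le1\}$ is the Euclidean unit ball. Then $|x|\le V(x)$, and John's theorem [12] gives finitely many points $v_j$ and weights $c_j>0$ with
$$|v_j|=V(v_j)=1,\qquad\sum_jc_jv_jv_j^\top=I,\qquad\sum_jc_j=n.$$

Put $x^j_\varnothing=v_j$, $u^j_w=\Phi(x^j_w)$ and $x^j_{wi}=A_ix^j_w+B_iu^j_w$. For $\beta>0$ and every finite word $w$, define
$$Q_w=\beta^{-2|w|}\sum_jc_jx^j_w(x^j_w)^\top,\qquad Y_w=\beta^{-2|w|}\sum_jc_ju^j_w(x^j_w)^\top.\tag{5}$$
Then $Q_\varnothing=I$ and
$$\mathcal L_i(Q_w,Y_w;\beta^2Q_{wi})=\beta^{-2|w|}\sum_jc_j\binom{x^j_w}{x^j_{wi}}\binom{x^j_w}{x^j_{wi}}^{\!\top}\succeq0.\tag{6}$$
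Since $|x^j_w|\le V(x^j_w)\le\gamma^{|w|}$, we also have
$$\operatorname{tr}Q_w\le n(\gamma/\beta)^{2|w|}.\tag{7}$$

**The factor $n^{1/(2T+2)}$.** Take $\beta=n^{1/(2T+2)}\gamma$. For $|w|=T+1$, (7) gives $Q_w\preceq I=Q_\varnothing$. By (6), the matrices (5) therefore satisfy (1) on $F_T$. It remains to make them positive definite.

By (5), $\ker Q_w\subseteq\ker Y_w$, so $Y_w=K_wQ_w$ for some $K_w$. Put $\bar A_{w,i}=A_i+B_iK_w$. Multiplying (6) by $(-\bar A_{w,i}\ \ I)$ on the left and its transpose on the right gives
$$\bar A_{w,i}Q_w\bar A_{w,i}^\top\preceq\beta^2Q_{wi}.$$
Choose $\Lambda>0$ with $\|\bar A_{w,i}\|^2\le\beta^2\Lambda$ for all $i$ and $|w|\le T$. For $\eta>0$, put $Q^\eta_w=Q_w+\eta\Lambda^{|w|}I\succ0$. Then
$$\bar A_{w,i}Q^\eta_w\bar A_{w,i}^\top\preceq\begin{cases}\beta^2Q^\eta_{wi},&|w|<T,\\ \beta^2(1+\eta\Lambda^{T+1})Q^\eta_\varnothing,&|w|=T.\end{cases}$$
By (2), $\gamma(F_T)\le\beta(1+\eta\Lambda^{T+1})^{1/2}$. Let $\eta\downarrow0$ and then $\gamma\downarrow\gamma_*$.

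**The factor $\sqrt M$.** Take $\beta>\sqrt M\gamma$ instead. By (7) and the bound on $\Phi$, the sums $Q=\sum_wQ_w\succeq I$ and $Y=\sum_wY_w$ over all finite words converge. Sum (6) over $w$ and use $\sum_wQ_{wi}\preceq Q$. This gives $\mathcal L_i(Q,Y;\beta^2Q)\succeq0$ for every $i$. Placing $(Q,Y)$ at every node proves $\gamma(G)\le\sqrt M\gamma_*$ for every complete graph. This completes (3).

### 3.4 Sharpness

Take $B_i=0$. We will repeatedly use the following observation. If every $A_i$ sends each basis vector to a basis vector times a scalar of modulus one, then every product has $\ell_1$ operator norm one, so $\gamma_*=1$.

**Arbitrary $n$ and $T$.** Take as modes $I$ and all matrices $e_ph^\top$ with $1\le p\le n$ and $h\in\{\pm1\}^n$. Suppose (2) holds on $D_T$, and let $P$ be the matrix at the node consisting of $T$ identity modes. The mode $e_ph^\top$, followed by $T$ identity modes, returns to this node. Hence
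$$P_{pp}\,hh^\top\preceq\beta^{2T+2}P,\qquad\text{that is,}\qquad P_{pp}\,h^\top P^{-1}h\le\beta^{2T+2}.$$
Averaging over $p$ and $h$, and applying Cauchy–Schwarz to the eigenvalues of $P$, gives
$$\beta^{2T+2}\ge\tfrac1n\operatorname{tr}P\,\operatorname{tr}P^{-1}\ge n.$$

**Two modes and $n=2^{T+1}$.** This example extends that of [10]. Index the basis by binary words of length $T+1$, and put
$$A_ie_{as}=(-1)^{ai}e_{si},\qquad a,i\in\{0,1\},\quad s\in\{0,1\}^T.$$
Write $P[x]=x^\top Px$. For each edge $(s,t,i)$ of $D_T$, (2) gives
$$4P_t[e_{si}]\le\beta^2P_s[e_{0s}+(-1)^ie_{1s}].$$
Let $S=\sum_{a,s}P_s[e_{as}]>0$ and sum over all edges. The left sides add up to $4S$. By the parallelogram law, the right sides add up to $2\beta^2S$. Thus $\beta\ge\sqrt2=n^{1/(2T+2)}$. ∎

## 4. Proof of Theorem B

For the lower bounds, we make the state record a hash of the recent modes. A small graph cannot keep track of this hash. The next inequality turns that lack of information into a loss in the rate.

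**Lemma 3.** Let $P$ be a positive definite Hermitian $d\times d$ matrix, and put $Z=\sum_p1/P_{pp}$. Let $h\in\mathbb C^d$ be random, with $|h_p|=1$ for all $p$ and $\mathbb E\,hh^*=I$. Then
$$\mathbb E\log(h^*P^{-1}h)\ge\log Z.$$

*Proof.* Put $b=P^{-1/2}h$, $\theta=\mathbb E|b|^{-2}$ and $g_p=\mathbb E[\bar h_p\,b/|b|^2]$. Then $(P^{1/2}e_p)^*g_p=\theta$, so $|g_p|^2\ge\theta^2/P_{pp}$. The random variables $h_p$ are orthonormal. Bessel's inequality, applied to each coordinate of $b/|b|^2$, gives $\sum_p|g_p|^2\le\theta$. Hence $\theta Z\le1$. By Jensen's inequality, $\mathbb E\log|b|^2\ge-\log\theta\ge\log Z$. ∎

For $w=w_1\cdots w_\ell$, write $A_w=A_{w_\ell}\cdots A_{w_1}$. The collision estimate in the next proof follows the proof of the leftover hash lemma [15].

**Lemma 4.** Let $G$ be a complete graph with $N$ nodes, and let $W\subseteq\Sigma^\ell$ be nonempty. Let $(A_i)$ be a random family of matrices over $\mathbb K=\mathbb R$ or $\mathbb C$, with finitely many outcomes. Suppose that, on a fixed coordinate subspace $\mathbb K^d$,
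$$A_wx=(h(w)^*x)\,e_{p(w)}\qquad(w\in W,\ x\in\mathbb K^d),$$
where:

1. the vectors $h(w)\in\mathbb K^d$ are nonrandom, their entries have modulus one, and the average of $h(w)h(w)^*$ over $W$ is $I$;
2. $p(w)\in\{1,\dots,d\}$, and $\Pr[p(w)=p(w')]\le1/d$ whenever $w\ne w'$.

Then some outcome, viewed as a real system with $B_i=0$, satisfies
$$\gamma(G)^{2\ell}\ge\left(\frac1d+\frac N{|W|}\right)^{-1}.$$

*Proof.* Keep one outgoing edge for each node and label. Let $\delta(s,w)$ be the node reached from $s$ by reading $w$. Let $w$ be uniform on $W$. Independently, draw $s$ from a stationary distribution of the Markov chain $s\mapsto\delta(s,w)$. Then $t=\delta(s,w)$ has the same law as $s$.

Let $w'$ be a conditionally independent copy of $w$ given $t$. Summing over the possible values $b$ of $t$, we have
$$\Pr[w=w']=\sum_b\sum_{v\in W}\Pr[w=v,\,t=b]\,\Pr[w=v\mid t=b]\le\frac N{|W|},$$
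because the first factor is at most $1/|W|$. The law of $(w,w')$ does not depend on the matrices. By assumption 2, we can therefore fix an outcome of $(A_i)$ for which
$$\chi:=\Pr[p(w)=p(w')]\le\frac1d+\frac N{|W|}.$$

Suppose quadratic forms $P_a[\cdot]$ satisfy (2) for this outcome. In the complex case, replace $P_a[x]$ by $P_a[x]+P_a[\sqrt{-1}\,x]$. These forms are Hermitian and still satisfy (2). From now on, $P_a$ denotes the matrix of the restriction to $\mathbb K^d$.

Write $p=p(w)$ and $h=h(w)$. Chaining (2) from $s$ to $t$ gives $(P_t)_{pp}hh^*\preceq\beta^{2\ell}P_s$, so
$$(P_t)_{pp}\;h^*P_s^{-1}h\le\beta^{2\ell}.$$
Put $Z_a=\sum_j1/(P_a)_{jj}$. Since $h$ is independent of $s$, Lemma 3 gives
$$\mathbb E\log(h^*P_s^{-1}h)\ge\mathbb E\log Z_s=\mathbb E\log Z_t.$$

The numbers $\nu_t(j)=1/(Z_t(P_t)_{jj})$ form a probability vector. Let $\mu_t$ be the conditional law of $p$ given $t$. Combining the last two displays, and then using the inequalities of Gibbs and Jensen, we obtain
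$$2\ell\log\beta\ge\mathbb E[-\log\nu_t(p)]\ge\mathbb E[-\log\mu_t(p)]\ge-\log\mathbb E\,\mu_t(p)=-\log\chi.\qquad∎$$

**Proof of (a).** Put $\ell=T+1$, $d=n$ and $r=\lfloor M/(2^n+T)\rfloor$, with $M$ large. Choose disjoint sets of letters $\Sigma_1,\dots,\Sigma_\ell$, the first of size $2^nr$ and the others of size $r$. Let $W=\Sigma_1\times\dots\times\Sigma_\ell$.

Assign vectors $h_i\in\{\pm1\}^n$ to the letters of $\Sigma_1$, using each sign vector $r$ times. Index the basis by $\mathbb Z_n$, and choose independent uniform $c_i\in\mathbb Z_n$ for all letters. Define
$$A_i=e_{c_i}h_i^\top\quad(i\in\Sigma_1),\qquad A_ie_y=e_{y+c_i}\quad(i\notin\Sigma_1).$$
Every outcome has $\gamma_*=1$, by the observation in §3.4.

Lemma 4 applies with $h(w)=h_{w_1}$ and $p(w)=\sum_kc_{w_k}$. Indeed, if $w\ne w'$, some letter occurs once in $w$ and never in $w'$, so $p(w)-p(w')$ is uniform. Since $|W|$ has order $M^{T+1}$, we have $N/|W|\to0$, which proves (a).

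**Proof of (b).** For the upper bound, take $T=\lfloor\log n/(2\log\alpha)\rfloor$. Theorem A gives $R_n(D_T)\le\alpha$, and $M^T\le n^\kappa$.

For the lower bound, it suffices to treat large $n$. Suppose $G$ has $N\le n^\kappa$ nodes and $R_n(G)\le\alpha$. Put $\ell_0=(\kappa+1)\log_Mn+1$, and let $d=M^L$ be the largest power of $M$ with $2\ell_0d\le n$. Then $L\ge1$ and $d\ge c'n/\log n$ for some $c'=c'(M,\alpha)>0$. Put
$$\ell=L+\lceil\log_MN\rceil\le\ell_0,\qquad\text{so that}\qquad dN\le M^\ell\le MdN.$$

Identify $\Sigma$ with $\mathbb Z_M$, and let $\omega$ be a primitive $M$th root of unity. Take the complex space with basis $e_{k,y}$, where $1\le k\le\ell$ and $y\in\mathbb Z_M^L$. Its real dimension is $2\ell d\le n$. Choose independent uniform $c_{k,i}\in\mathbb Z_M^L$, and define
$$A_ie_{k,y}=\begin{cases}\omega^{iy_k}\,e_{k+1,\,y[k\leftarrow i]},&k\le L,\\ e_{k+1,\,y+c_{k,i}},&k>L.\end{cases}$$
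Here $k+1$ is read cyclically, and $y[k\leftarrow i]$ is $y$ with its $k$th entry replaced by $i$. Again $\gamma_*=1$. For $w\in W=\Sigma^\ell$,
$$A_we_{1,y}=\omega^{\sum_{k\le L}w_ky_k}\,e_{1,p(w)},\qquad p(w)=(w_1,\dots,w_L)+\sum_{k>L}c_{k,w_k}.$$

Apply Lemma 4 on the span of the $e_{1,y}$. Assumption 1 is the orthogonality of characters. For assumption 2, two distinct words collide with probability $1/d$ if they differ at a position beyond $L$, and never collide otherwise.

The lemma gives $\alpha^{2\ell}\ge d/2$. Since $\alpha^{2\kappa}=M$, it follows that $(d/2)^\kappa\le M^\ell\le MdN$. Thus $N\ge d^{\kappa-1}/(2^\kappa M)$, which proves (b).

**Proof of (c).** Put $T=\lfloor\varepsilon^{-1}\log n\rfloor$. Then $T+1\le n/\varepsilon$ and $n^{1/(2T+2)}<e^{\varepsilon/2}$. Choose $\gamma>\gamma_*$ so that $\beta=n^{1/(2T+2)}\gamma\le e^{\varepsilon/2}\gamma_*$. Apply Lemma 2 to the matrices (5). By (7), the resulting solution on $D_T$ satisfies
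$$I\preceq\widehat Q_s\preceq n(T+1)I\preceq(n^2/\varepsilon)I.$$

Keep a maximal set of nodes whose matrices $\widehat Q_s$ are pairwise more than $\varepsilon$ apart in operator norm. Comparing volumes in the space of symmetric matrices bounds its size by
$$(1+2n^2/\varepsilon^2)^{n(n+1)/2}\le(2n/\varepsilon)^{n(n+1)}.$$
Redirect each edge $(s,t,i)$ leaving a kept node to a kept node $t'$ with $\|\widehat Q_t-\widehat Q_{t'}\|\le\varepsilon$. Then $\widehat Q_t\preceq(1+\varepsilon)\widehat Q_{t'}$. The resulting complete graph satisfies (1) at the rate $\sqrt{1+\varepsilon}\,\beta\le e^\varepsilon\gamma_*$. ∎

## 5. Proof of Theorem C

### 5.1 Projections and gains

For a norm $\|\cdot\|$ on $\mathbb R^n\times\mathbb R^m$, define the quotient norm and the *lifting constant*
$$q(x)=\min_u\|(x,u)\|,\qquad\tau=\inf_{K\in\mathbb R^{m\times n}}\ \max_{q(x)\le1}\|(x,Kx)\|.$$
The maps $Jx=(x,Kx)$ are exactly the linear right inverses of $\pi(x,u)=x$. The adjoint $\pi^*$ embeds $(\mathbb R^n,q)^*$ isometrically in $(\mathbb R^{n+m},\|\cdot\|)^*$. The map $J\mapsto\pi^*J^*$ is a norm-preserving bijection from these right inverses to the projections onto the range of $\pi^*$.

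By finite-dimensional duality, every $n$-dimensional subspace of an $(n+m)$-dimensional normed space arises in this way. Therefore
$$\sup_{\|\cdot\|}\tau=\lambda(n,n+m).\tag{8}$$
If $\|\cdot\|\le\|\cdot\|'\le(1+\eta)\|\cdot\|$, the two lifting constants differ by at most a factor $1+\eta$. So polyhedral norms give the same supremum.

### 5.2 Proof of (a)

**Upper bound.** Fix $\gamma>\gamma_*$, take $V,\Phi$ from Lemma 1, and for $\eta>0$ use the norm
$$\|(x,u)\|=\max_iV(A_ix+B_iu)+\eta(|x|+|u|).$$
Choosing $u=\Phi(x)$ gives $q(x)\le(\gamma+C'\eta)V(x)$, with $C'$ independent of $\eta$. The infimum defining $\tau$ is attained, by compactness. By (8), some $K$ therefore satisfies
$$V((A_i+B_iK)x)\le\|(x,Kx)\|\le\lambda(n,n+m)(\gamma+C'\eta)V(x)$$
for all $x$ and $i$. Let $\eta\downarrow0$ and then $\gamma\downarrow\gamma_*$.

**Lower bound.** Choose a polyhedral norm with $\tau\ge\lambda$. Write $\|z\|=\max_{f\in\mathcal F}f(z)$, where $\mathcal F=-\mathcal F$ is a finite set of linear functionals. Let $\mathcal V$ be the vertex set of the polytope $\{q\le1\}$. Then
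$$\text{for every }K\text{ there are }v\in\mathcal V\text{ and }f\in\mathcal F\text{ with }f(v,Kv)\ge\lambda.\tag{9}$$

Define a system with an *idle* mode $x^+=x$ and, for each $(v,f)\in\mathcal V\times\mathcal F$, a mode
$$x^+=f(x,u)\,v.$$
Choosing $u$ to minimize $\|(x,u)\|$ gives $q(x^+)\le q(x)$ in every mode. The idle mode excludes rates below one. Hence $\gamma_*=1$.

Fix a linear controller with memory $T$. Divide time into blocks of $T+1$ steps, and use the idle mode in the first $T$ steps of each block. At the last step of block $j$, the controller remembers only idle modes. Its gain $K_j$ at that step thus depends only on $j$.

Choose $(v_j,f_j)$ for $K_j$ by (9). Start at $v_0$, and end block $j$ with the mode $(v_{j+1},f_j)$. By induction, the state at time $j(T+1)$ is $a_jv_j$ with $a_j\ge\lambda^j$. Hence $\rho_T\ge\lambda^{1/(T+1)}$. ∎

### 5.3 Proof of (b)

The upper bound follows from (4).

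For the lower bound, let $r$ be the largest power of two with $3r\le n$, so that $r>n/6$. We first apply the standard trace estimate for projections. The Sylvester–Hadamard matrix $H$ of order $2r$ is symmetric, has entries $\pm1$ and trace zero, and satisfies $H^2=2rI$. Its eigenspace for $\sqrt{2r}$ therefore has dimension $r$. Every projection $\Pi$ of $\ell_\infty^{2r}$ onto this eigenspace satisfies
$$r\sqrt{2r}=\operatorname{tr}(H\Pi)\le\sum_{a,b}|\Pi_{ab}|\le2r\|\Pi\|.$$
By §5.1, some polyhedral norm on $\mathbb R^r\times\mathbb R^r$ satisfies (9) with $\lambda=\sqrt{r/2}>\sqrt{n/12}$.

Take the state $(x,z)\in\mathbb R^r\times\mathbb R^{2r}$, the input $u\in\mathbb R^r$, and the modes
$$\begin{aligned}\text{idle:}&\quad(x,z)^+=(x,z),\\ \text{load:}&\quad(x,z)^+=(0,(x,u)),\\ (v,f):&\quad(x,z)^+=(f(z)v,0).\end{aligned}$$
Add $n-3r$ coordinates that every mode sends to zero. Choosing $u$ to minimize $\|(x,u)\|$ makes $q(x)+\|z\|$ nonincreasing. Together with the idle mode, this gives $\gamma_*=1$, whether or not the controller sees the current mode.

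Fix a linear controller with memory $T$. Use blocks consisting of $T$ idle steps, one load step and one step of type $(v,f)$. Start with $z$ and the added coordinates equal to zero. They are then zero just before every load step. The input at the load step of block $j$ is thus $K_jx$, where $K_j$ depends only on $j$, even if the controller sees the current mode. Choosing $v_j$ and $f_j$ as in §5.2 gives $\rho_T\ge\lambda^{1/(T+2)}$.

Finally, multiply all the system matrices by $\gamma$. The new system has $\gamma_*=\gamma$ and $\rho_T\ge\gamma\lambda^{1/(T+2)}$. Exponential stabilization with memory $T$ therefore requires
$$T+2>\frac{\log\lambda}{\log(1/\gamma)}>\frac{\log(n/12)}{2\log(1/\gamma)}.\qquad∎$$

## 6. Remaining questions

The constant $n^{1/(2T+2)}$ in Theorem A and the static constant in Theorem C(a) are exact. Two gaps remain. Theorem B(b) locates the optimal exponent of the graph size only between $\kappa-1$ and $\kappa$. For $T\ge1$, the worst mode-independent ratio $\bar\rho_T/\gamma_*$ lies between $\lambda(n,n+m)^{1/(T+1)}$ and $n^{1/(2T+2)}$, and we have not determined its exact value.
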